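\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\K}{\mathrm{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Automorphism groups of simple algebras]
{Linear algebraic groups as automorphism groups of simple associative, Lie and Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

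\begin{abstract}
Over an algebraically closed field that is not algebraic over a finite field, we realize every affine algebraic monoid as the endomorphism monoid of a finitely presented noetherian domain. For a group the domain is simple. In characteristic other than $2$ and $3$ it also yields a simple Lie algebra and a simple Jordan algebra with the prescribed automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is an algebraically closed field that is not algebraic over a finite field, and $q\in\K^\times$ is a fixed element of infinite order. Unless stated otherwise, algebras are associative $\K$-algebras with $1$, and homomorphisms preserve $1$. The word \emph{noetherian} refers to both sides. We write $\End(A)$ for the monoid of endomorphisms of an algebra $A$, and $\Aut(A)$ for its group of units. An \emph{affine algebraic monoid} is, up to isomorphism, a Zariski closed submonoid of a matrix monoid $\Mat_d$, see \cite[Theorem 3.8]{R}.

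Gordeev and Popov \cite{GP} proved that every linear algebraic group is the automorphism group of a finite-dimensional simple \emph{nonassociative} algebra. Without simplicity, Perepechko \cite{P} obtained a version for affine monoids with a zero adjoined, and Milne \cite{Mi} a version for group schemes. Their algebras are also nonassociative. On the geometric side, Florence \cite{F} realized every linear algebraic group by a smooth projective variety.

We ask whether the theorem of Gordeev and Popov has a counterpart for associative, Lie and Jordan algebras. Finite dimension has to be given up: in characteristic zero the finite-dimensional simple algebras of these classes have reductive automorphism groups. Finitely generated commutative domains do not suffice either. Indeed, by a theorem of Kraft \cite{K}, if the automorphism group of an irreducible complex affine variety other than the line is finite-dimensional, then its identity component is a torus. With no finiteness conditions, every abstract monoid is the monoid of ring endomorphisms of an integral domain \cite{FS}. For noncommutative noetherian domains, automorphisms and endomorphisms have been computed in many particular families, e.g. in \cite{BJ, CPWZ, KL}, but we know of no earlier treatment of the realization problem. Our result is as follows.

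\begin{theorem}\label{main}
Let $M$ be an affine algebraic monoid. Then $M\cong\End(A)$ for a finitely presented noetherian domain $A$ with centre $\K$, of finite global dimension and finite Gelfand--Kirillov dimension. If $M$ is a group, then $A$ can be chosen simple.
\end{theorem}

The isomorphism respects the algebraic structure: $M$ acts on a finite-dimensional generating subspace of $A$ through a closed embedding. No zero is adjoined to $M$. Simplicity is possible only for groups, because any other affine monoid contains an idempotent different from $1$, while endomorphisms of a simple algebra are injective. The proof needs the element $q$, and we make no claim about algebraic closures of finite fields.

\begin{corollary}\label{cor}
Every linear algebraic group is the automorphism group of a finitely presented simple noetherian domain. If $\chr\K\neq2,3$, then it is also the automorphism group of a simple Lie algebra and of a simple Jordan algebra, both of finite Gelfand--Kirillov dimension.
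\end{corollary}

\begin{example}\label{ex}
Take $M=\SL_2$. Let $R=\K[y]\otimes\K[\SL_2]$, and let $x$ be the matrix of coordinate functions on $\SL_2$. Define an automorphism $\sigma$ of $R$ by
$$
\sigma(y)=qy,\qquad \sigma(x)=\begin{pmatrix}1+y^2&y\\ y&1\end{pmatrix}x.
$$
Right translations by $\SL_2$ act on the skew Laurent ring $R[y^{-1}][t^{\pm1};\sigma]$, but this ring has further automorphisms, such as $t\mapsto cy^jt$. None of the latter, except the identity, preserves the subalgebra $A$ generated by $R$ and the two elements
$$
y^{-1}(t-1),\qquad y^{-1}\bigl((1-y)t^{-1}-1\bigr).
$$
The results of Section~\ref{sec2} show that $A$ is simple and $\End(A)=\SL_2$.
\end{example}

Theorem \ref{main} is proved in two stages. In Section~\ref{sec2} we start from a suitable action of an algebraic group $H$ on an affine variety $Z$. We encode the action in a single $q$-difference operator and build an algebra $A(Z)$ whose endomorphisms are exactly the $H$-equivariant endomorphisms of $\K[Z]$. In Section~\ref{sec3} we find an action for which these form the given monoid. There we use the description of a closed submonoid as the normalizer of a space of functions, which is Chevalley's argument in the form given in \cite{P}. Corollary~\ref{cor} is then deduced from known theorems on simple rings with involution.

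\section{Two algebras attached to a group action}\label{sec2}

Let a linear algebraic group $H$ act on an irreducible affine variety $Z$, and put $\OO=\K[Z]$. Denote by $\End_H(\OO)$ the monoid of $H$-equivariant algebra endomorphisms of $\OO$. In this section the action is assumed to be \emph{admissible}, which means the following.
\begin{enumerate}
\item[(Z1)] $Z$ is smooth, $\OO$ is factorial, and $\OO^\times=\K^\times$.
\item[(Z2)] $H$ has a dense orbit in $Z$ and has no fixed points.
\item[(Z3)] There are homomorphisms $\iota\colon\SL_2\to H$ and $e_1,\dots,e_l\colon\mathbb G_a\to H$ of algebraic groups such that the images of the $e_j$ generate $H$ and
$$
\lambda(c)\,e_j(z)\,\lambda(c)^{-1}=e_j(c^{n_j}z),\qquad n_j\in\mathbb Z\setminus\{0\},
$$
where $\lambda(c)=\iota(\diag(c,c^{-1}))$.
\end{enumerate}
By (Z3), the group $H$ has no nontrivial characters.

\subsection{Algebra $R(Z)$}
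All $H$-modules are rational. For such a module $V$ we write $V[y]=\K[y]\otimes V$ and $V(y)=\K(y)\otimes V$.

\begin{lemma}\label{cocycle}
There is $a\in H(\K[y])$ with $a(0)=1$ that has the following property. If $V$ is a finite-dimensional $H$-module and $v\in V[y]$ satisfies
\begin{equation}\label{qeq}
v(qy)=a(y)v(y),
\end{equation}
then $v$ is constant and $H$-invariant.
\end{lemma}

\begin{proof}
Let $H_\infty\subset H(\K(y))$ be the subgroup of elements that are regular at $y=\infty$ and take the value $1$ there. Let $x_+(z)$ and $x_-(z)$ be the images under $\iota$ of the upper and lower unitriangular matrices with entry $z$. For $N\ge1$ put $\tau=1+y^{2N}$ and $k_\pm=x_\pm(y^N/\tau)\in H_\infty$. Multiplication of $2\times2$ matrices gives
$$
b_0:=x_+(y^N)\,x_-(y^N)=k_-\,\lambda(\tau)\,k_+.
$$
For $1\le j\le l$ put $b_j=e_j(y)b_0$ if $n_j>0$, and $b_j=b_0e_j(y)$ if $n_j<0$. In these two cases we have, respectively,
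\begin{align*}
b_j&=\bigl(e_j(y)k_-e_j(-y)\bigr)\;\lambda(\tau)\;\bigl(e_j(y\tau^{-n_j})k_+\bigr),\\
b_j&=\bigl(k_-e_j(y\tau^{n_j})\bigr)\;\lambda(\tau)\;\bigl(e_j(-y)k_+e_j(y)\bigr).
\end{align*}
Embed $H$ as a closed matrix group. The entries of $k_\pm-1$ vanish at infinity to order at least $N$, and the matrices $e_j(\pm y)$ do not depend on $N$. We may therefore fix $N$ so large that
\begin{equation}\label{coset}
b_j\in H_\infty\,\lambda(\tau)\,H_\infty\qquad(0\le j\le l).
\end{equation}
Set $a=b_l\cdots b_1b_0$. Clearly $a\in H(\K[y])$ and $a(0)=1$.

Let $v\ne0$ satisfy \eqref{qeq}. Define $v_0=v$ and $v_{j+1}=b_jv_j$, so that $v_{l+1}(y)=v(qy)$. Let $D$ be the largest degree of the polynomials $v_0,\dots,v_{l+1}$, and let $\bar v_j\in V$ be the coefficient of $y^D$ in $v_j$. These vectors are not all zero, and
\begin{equation}\label{cycle}
\bar v_{l+1}=q^D\bar v_0.
\end{equation}
Denote by $\bar v_j^{(i)}$ the component of $\bar v_j$ of weight $i$ with respect to $\lambda$. It follows from \eqref{coset} that
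$$
\bar v_{j+1}^{(i)}+o(1)=\tau^i\bigl(\bar v_j^{(i)}+o(1)\bigr),
$$
where each $o(1)$ is an element of $V(y)$ vanishing at infinity. Thus, for $0\le j\le l$, the vector $\bar v_j$ has no components of positive weight, $\bar v_{j+1}$ has none of negative weight, and their components of weight zero agree. In view of \eqref{cycle}, all the $\bar v_j$ equal one nonzero vector of weight zero. Hence $q^D=1$ and $D=0$.

So $v$ is constant and is fixed by every $b_j$. Then it is fixed by every $e_j(y)$, and hence by $H$.
\end{proof}

For $H=\SL_2$ and $\iota=\mathrm{id}$ one may simply take $a=x_+(y)x_-(y)$, as in Example~\ref{ex}. Indeed, the same argument shows that $v$ is constant of weight zero and $x_-(y)v=x_+(-y)v$. Comparison of weights shows that both sides equal $v$.

Fix $a$ as in Lemma \ref{cocycle}. For every $H$-module $V$ the formula
\begin{equation}
(\sigma v)(y)=a(y)^{-1}v(qy)
\end{equation}
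defines semilinear bijections of $V[y]$ and of $V(y)$. In particular, $\sigma$ is an algebra automorphism of
$$
R=R(Z):=\K[y]\otimes\OO
$$
and of its field of fractions $L$. By (Z1), the ring $R$ is factorial and $R^\times=\K^\times$. Since $a(0)=1$, we have
\begin{equation}\label{cong}
\sigma(y)=qy,\qquad \sigma^{\pm1}(r)-r\in yR\quad(r\in R).
\end{equation}

Part (i) of the next proposition says, in effect, that the system \eqref{qeq} has Galois group $H$. For the inverse problem of $q$-difference Galois theory over the complex numbers see \cite{E, RS}. We argue directly, because we need a polynomial system with $a(0)=1$, in any characteristic.

\begin{proposition}\label{sigma}
\begin{enumerate}
\item[(i)] Let $V$ be an $H$-module. Every $\K(y)$-subspace $J\subseteq V(y)$ with $\sigma(J)\subseteq J$ equals $V_0(y)$ for an $H$-submodule $V_0\subseteq V$.
\item[(ii)] Let $n\neq0$. Every eigenvector of $\sigma^n$ in $R$ has the form $cy^j$ with $c\in\K^\times$, and the fixed field of $\sigma^n$ in $L$ is $\K$.
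\item[(iii)] The endomorphisms of $R$ that fix $y$ and commute with $\sigma$ are exactly the maps $\mathrm{id}\otimes\psi$ with $\psi\in\End_H(\OO)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) As $V$ is a union of finite-dimensional submodules, we may assume that $\dim V<\infty$ and $p=\dim J>0$. The line $\bigwedge^pJ$ is spanned by a vector $v\in(\bigwedge^pV)[y]$ with coprime coordinates. The coordinates of $\sigma v$ are coprime too, so $\sigma v=cv$ with $c\in\K^\times$. Since $v(0)\ne0$ and $a(0)=1$, we get $c=1$. By Lemma \ref{cocycle}, $v$ is constant and $H$-invariant. It remains to note that $J=\{z\in V(y)\mid z\wedge v=0\}$.

(ii) We may take $n>0$. If $r$ is an eigenvector of $\sigma^n$, then $r'=r\sigma(r)\cdots\sigma^{n-1}(r)$ is an eigenvector of $\sigma$. By (i), $r'\in\K(y)f$, where $f$ spans an $H$-stable line in $\OO$. The function $f$ is constant, because $H$ has a dense orbit and no nontrivial characters. So $r'\in\K[y]$ is, up to a scalar, a product of primes of the form $y-c$, and the same holds for its divisor $r$. As $r(q^ny)$ is proportional to $r(y)$, the polynomial $r$ is a monomial.

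If a nonzero element of $L$ is fixed by $\sigma^n$, then its numerator and denominator in lowest terms are eigenvectors. So it equals $cy^j$ with $j\in\mathbb Z$, and $q^{nj}=1$ forces $j=0$.

(iii) The maps $\mathrm{id}\otimes\psi$ evidently commute with $\sigma$. Conversely, extend a given endomorphism $\K(y)$-linearly to $\K(y)\otimes\OO$. By (i), its graph is $V_0(y)$ for an $H$-submodule $V_0\subseteq\OO\oplus\OO$. The first projection $V_0\to\OO$ is bijective, since it is so after tensoring with $\K(y)$. Thus $V_0$ is the graph of the required $\psi$.
\end{proof}

\subsection{Algebra $A(Z)$}
Let $B=L[t^{\pm1};\sigma]$ be the skew Laurent ring, in which $tr=\sigma(r)t$ for $r\in L$. It is a domain. Put
\begin{equation}
s=(1-y)t^{-1},\qquad u=y^{-1}(t-1),\qquad w=y^{-1}(s-1),
\end{equation}
and define $A=A(Z)$ to be the subalgebra of $B$ generated by $R$, $u$ and $w$. It contains $t=1+yu$ and $s=1+yw$, and
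\begin{equation}\label{st}
st=1-y,\qquad ts=1-qy,\qquad sr=\sigma^{-1}(r)s.
\end{equation}
For $r\in R$ the elements $\delta_\pm(r)=y^{-1}(\sigma^{\pm1}(r)-r)$ belong to $R$ by \eqref{cong}, and
\begin{equation}\label{rel}
ur=\sigma(r)u+\delta_+(r),\qquad wr=\sigma^{-1}(r)w+\delta_-(r),\qquad wu=q\,uw.
\end{equation}
In the last relation both sides are equal to $y^{-2}(1+q-qy-t-qs)$.

We record two constraints on the elements of $A$. Put $R'=R[y^{-1}]$. First,
\begin{equation}\label{gwa}
A\subseteq\bigoplus_{i\ge0}R't^i\oplus\bigoplus_{i\ge1}R's^i,
\end{equation}
because the right-hand side is a ring by \eqref{st}. (It is a generalized Weyl algebra in the sense of Bavula, cf. \cite{BJ}.) Second, $B$ acts on $L$, with $t$ acting as $\sigma$, and $A$ preserves $R$ by \eqref{cong}. Applying an element of $A$ to $1$, we find that
\begin{equation}\label{sum}
\sum_i c_it^i\in A\quad\Longrightarrow\quad\sum_i c_i\in R.
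\end{equation}
In particular, $A\cap L=R$.

The following lemma adapts the classical argument on leading coefficients of commuting differential operators, see \cite{Am}.

\begin{lemma}\label{centralizer}
A commutative subalgebra $S\subset B$ that contains two algebraically independent elements lies in $L$.
\end{lemma}

\begin{proof}
Suppose that $P\in S\setminus L$. Then the highest or the lowest term of $P$ has nonzero degree in $t$. The two cases are symmetric, so let the highest term be $pt^n$ with $n\ne0$. If an element of $S$ has highest term $ct^j$, then $p\sigma^n(c)=c\sigma^j(p)$. For fixed $j$, the ratio of two nonzero solutions $c$ is fixed by $\sigma^n$, and so lies in $\K$ by Proposition \ref{sigma}(ii). Consequently,
$$
\dim_\K\Bigl(S\cap\bigoplus_{|j|\le k}Lt^j\Bigr)\le 2k+1\qquad(k\ge0).
$$
Hence the monomials of degree at most $k$ in any two elements of $S$ span a space of dimension $O(k)$. The two elements are then algebraically dependent, contrary to the assumption.
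\end{proof}

Each $\psi\in\End_H(\OO)$ extends to an endomorphism of $R'[t^{\pm1};\sigma]$ that fixes $y$ and $t$. The extension maps $A$ into itself. In this way $\End_H(\OO)$ becomes a submonoid of $\End(A)$.

\begin{proposition}\label{End}
$\End(A(Z))=\End_H(\OO)$.
\end{proposition}

\begin{proof}
Let $\phi\in\End(A)$. The identities $uy-qyu=q-1$ and $ts-qst=1-q$ show that $\phi(y)$, $\phi(t)$ and $\phi(s)$ are nonzero.

We begin by proving that $\phi(R)\subseteq R$. The ideal $\pp=R\cap\ker\phi$ is prime. It is $\sigma$-stable, because $\phi(\sigma(r))\phi(t)=\phi(t)\phi(r)$. The only nonzero $\sigma$-stable prime of $\K[y]$ is $(y)$, so $\pp\cap\K[y]=0$. Proposition \ref{sigma}(i), applied to $\K(y)\pp$, now gives $\pp=\K[y]\otimes\pp_0$ for an $H$-stable prime ideal $\pp_0\subset\OO$. Since $H$ has no fixed points, $\dim\OO/\pp_0\ge1$. Hence $\phi(R)\cong\K[y]\otimes\OO/\pp_0$ contains two algebraically independent elements. By Lemma \ref{centralizer}, $\phi(R)\subseteq A\cap L=R$.

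Next, put $f=\phi(y)\in R$ and write $\phi(t)=\sum c_it^i$. From $\phi(t)f=qf\phi(t)$ we get $\sigma^i(f)=qf$ whenever $c_i\ne0$. Such an $i$ is nonzero, so Proposition \ref{sigma}(ii) gives $f=\alpha y^j$ with $\alpha\in\K^\times$ and $j\ge0$. Then $q^{ij}=q$, whence $i=j=1$. Likewise, the relation $\phi(s)f=q^{-1}f\phi(s)$ shows that $\phi(s)\in Lt^{-1}$. By \eqref{gwa},
$$
\phi(y)=\alpha y,\qquad\phi(t)=ct,\qquad\phi(s)=c's,\qquad c,c'\in R'.
$$
Applying $\phi$ to $st=1-y$, we obtain
$$
c'\sigma^{-1}(c)(1-y)=1-\alpha y.
$$
Substitution of $y=1$ yields $\alpha=1$, and so $c'\sigma^{-1}(c)=1$. Thus $c$ is a unit of $R'$, that is, $c=\beta y^k$ with $\beta\in\K^\times$ and $k\in\mathbb Z$. But $\phi(u)=y^{-1}(ct-1)$ lies in $A$, so $c-1\in yR$ by \eqref{sum}. Therefore $c=c'=1$.

We conclude that $\phi$ fixes $y,t,s,u,w$. As it fixes $t$, its restriction to $R$ commutes with $\sigma$, and Proposition \ref{sigma}(iii) finishes the proof.
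\end{proof}

\begin{proposition}\label{ring}
The domain $A(Z)$ is finitely presented and noetherian, its centre is $\K$, and its Gelfand--Kirillov and global dimensions are finite. If $H$ is transitive on $Z$, then $A(Z)$ is simple.
\end{proposition}

\begin{proof}
We use standard facts on filtered rings, Ore extensions and localization from \cite[Chapters 1, 2 and 7]{MR}.

\emph{Presentation and chain conditions.} Let $\widetilde A$ be generated by $R$ and symbols $u,w$ subject to \eqref{rel}. It is enough to impose these relations for $r$ in a finite generating set of $R$, so $\widetilde A$ is finitely presented. Filter it by the degree in $u,w$. The associated graded ring is a quotient of $R[u;\sigma][w;\sigma']$, where $\sigma'|_R=\sigma^{-1}$ and $\sigma'(u)=qu$. Hence $\widetilde A$ is noetherian. Its quotient $A$ is therefore noetherian and finitely presented.

\emph{Centre.} An element of $B$ commuting with $y$ lies in $L$. If it also commutes with $t$, it lies in $\K$ by Proposition \ref{sigma}(ii).

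\emph{Growth.} Let $V\subset\OO$ be a finite-dimensional $H$-submodule that contains $1$ and generates $\OO$. Let $D$ bound the degrees of the matrix entries of $a^{\pm1}$ on $V$. Then $\sigma^i(V)$ consists of elements of $V[y]$ of degree at most $D|i|$. A product of at most $n$ elements of $V\cup\{y^{\pm1},t^{\pm1}\}$ thus lies in the sum of the spaces $y^jV^nt^i$ with $|i|\le n$ and $|j|\le Dn^2+n$. The dimension of this sum is polynomially bounded in $n$, and the algebra generated by these elements contains $A$.

\emph{Global dimension.} The subalgebra $C_0$ generated by $R$ and $u$ is the Ore extension $R[u;\sigma,\delta_+]$. As $Z$ is smooth, its global dimension is at most $\dim Z+2$. The element $t$ is normal in $C_0$, since $tut^{-1}=q^{-1}u$. So the same bound holds for $C=C_0[t^{-1}]\subset B$. Now $w=-(u+1)t^{-1}$, whence $C_0\subseteq A\subseteq C$. Consequently $C$ is the two-sided Ore localization of $A$ at the powers of $t$. It is flat over $A$, so every $C$-module has flat dimension at most $\dim Z+2$ over $A$.

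Let $T$ be a \emph{torsion} left $A$-module, i.e. one in which every element is killed by a power of $t$. We describe $T$ as in the usual proof of Kashiwara's lemma. By \eqref{st}, $T_0=\ker(t|_T)$ is a module over $R/(1-y)=\OO$. The element $t^is^i=\prod_{j=1}^i(1-q^jy)$ acts on $T_0$ as a nonzero scalar $\kappa_i$. It follows that $s^i$ is injective on $T_0$ and that the sum of the spaces $s^iT_0$ is direct. If $t^{i+1}z=0$, then $z-\kappa_i^{-1}s^it^iz$ is killed by $t^i$. By induction,
\begin{equation}\label{kash}
T=\bigoplus_{i\ge0}s^iT_0.
\end{equation}
Here $y$ acts on the $i$th summand as $q^i$; in particular, it is invertible on $T$.

The module $Q=A/At$ is torsion by the Ore condition, and its projective dimension is at most $1$. Right multiplication makes it a module over $R/(1-y)=\OO$ as well. Let $\bar1$ be the class of $1$. The subspace $\sum_i s^iR\bar1$ is stable under $R,s,t$ and $y^{-1}$, hence under $u$ and $w$, so it equals $Q$. Also $R\cap At=(1-y)R$ by \eqref{st} and \eqref{gwa}. Thus \eqref{kash} shows that $Q$ is a free right $\OO$-module with basis $\{s^i\bar1\}$, and that the natural map $Q\otimes_\OO T_0\to T$ is an isomorphism for every torsion module $T$. Tensoring $Q$ with a projective resolution of $T_0$ of length at most $\dim Z$, we see that $T$ has projective dimension at most $\dim Z+1$.

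For an arbitrary left $A$-module $T'$, the kernel and cokernel of $T'\to C\otimes_AT'$ are torsion. So $T'$ has flat dimension at most $\dim Z+2$. Since $A$ is noetherian, this bounds its global dimension.

\emph{Simplicity.} Assume that $H$ is transitive, and let $I\ne0$ be an ideal of $A$. Choose a nonzero $P=\sum c_it^i\in I$ with the fewest terms, and let $c_n\ne0$. The element $Py-q^nyP=\sum(q^i-q^n)yc_it^i$ of $I$ has fewer terms, so $P=c_nt^n$. Multiplying by $s^n$ if $n\ge0$ and by $t^{-n}$ otherwise, we see that $J=I\cap R\ne0$. The inclusions $tJs\subseteq J$ and $sJt\subseteq J$ read
\begin{equation}\label{J}
(1-qy)\sigma(J)\subseteq J,\qquad(1-y)\sigma^{-1}(J)\subseteq J.
\end{equation}
By Proposition \ref{sigma}(i), $\K(y)J=\K(y)\otimes J_0$ for a nonzero $H$-stable ideal $J_0$ of $\OO$. Transitivity gives $J_0=\OO$. Hence $J\cap\K[y]=(g)$ for a monic polynomial $g$.

By \eqref{J}, $g$ divides both $(1-qy)g(qy)$ and $(1-y)g(y/q)$. Suppose that $g$ has a root $\zeta\neq0$. Let $i$ be the largest and $j$ the smallest integer $k$ for which $g(q^k\zeta)=0$. The two divisibilities give $q^{i+1}\zeta=1$ and $q^j\zeta=1$, which is impossible as $i+1>j$. So $g=y^n$. If $n>0$, then $I$ contains $uy^n-q^ny^nu=(q^n-1)y^{n-1}$, contrary to the choice of $g$. Thus $g=1$ and $I=A$.
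\end{proof}

\begin{lemma}\label{star}
The algebra $A(Z)$ has a $\K$-linear involution $*$ that commutes with all its endomorphisms.
\end{lemma}

\begin{proof}
Since $rs=s\sigma(r)$ for $r\in L$, the rules $r^*=r$ and $t^*=q^{-1}s$ define an anti-homomorphism $B\to B$. We have $s^*=qs^{-1}(1-y)=qt$, so it is an involution. Further, $u^*=(q^{-1}s-1)y^{-1}=w$. Thus $*$ fixes $R$ pointwise and interchanges $u$ and $w$. By Proposition \ref{End}, every endomorphism of $A$ preserves $R$ and fixes $u$ and $w$.
\end{proof}

\section{Affine monoids as the centralizers of group actions}\label{sec3}

\begin{proposition}\label{action}
Every affine algebraic monoid $M$ is isomorphic to $\End_H(\K[Z])$ for an admissible action of a group $H$ on a variety $Z$. If $M$ is a group, the action can be chosen transitive.
\end{proposition}

\begin{proof}
We first choose a monoid $E$ containing $M$ as a closed submonoid, an integer $m\ge3$, and a variety $X$ with a base point $x_0$.
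\begin{enumerate}
\item[(a)] If $M$ is a group, embed it in $\SL_m$ for some $m\ge3$, and put $X=E=\SL_m$ and $x_0=1$.
\item[(b)] Otherwise embed $M$ in $E=\Mat_d$, and put $m=d+2$ and $X=\Mat_{m\times d}$. Let the columns of $x_0$ be the first $d$ standard basis vectors.
\end{enumerate}
In both cases $\SL_m$ acts on $X$ on the left and $E$ acts on the right. The orbit $\SL_mx_0$ is dense, and $g\mapsto x_0g$ is a closed embedding of $E$ in $X$. Every $\SL_m$-equivariant morphism $X\to X$ has the form $x\mapsto xg$ for a unique $g\in E$. This is clear in case (a). In case (b), the image of $x_0$ is fixed by the stabilizer of $x_0$, so its columns are combinations of those of $x_0$. It therefore equals $x_0g$, and the assertion follows by density.

The monoid $E$ acts locally finitely on $\K[X]$ by $(g\cdot f)(x)=f(xg)$. Let $I$ be the ideal of the closed subset $x_0M$. Following \cite[Section 3]{P}, take a finite-dimensional $E$-stable subspace containing generators of $I$, and let $W$ be its intersection with $I$. Then
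\begin{equation}\label{norm}
M=\{g\in E\mid g\cdot W\subseteq W\}.
\end{equation}
Indeed, $M$ preserves $I$ and hence $W$. Conversely, if $g\cdot W\subseteq W$, then $f(x_0g)=(g\cdot f)(x_0)=0$ for all $f\in W$, so $x_0g\in x_0M$ and $g\in M$.

Let $f_1,\dots,f_n$ be a basis of $W$, and let $F(x)$ be the row $(f_1(x),\dots,f_n(x))$. By \eqref{norm}, an element $g\in E$ belongs to $M$ if and only if there is a matrix $\rho(g)\in\Mat_n$ such that
\begin{equation}\label{rho}
F(xg)=F(x)\rho(g)\qquad(x\in X).
\end{equation}
This matrix is unique, and $\rho$ is a representation of $M$.

Denote by $U$ the span of the maps
$$
X\to\Mat_{2\times n},\qquad x\mapsto\xi F(hx),
$$
where $\xi\in\K^2$ is a column and $h\in\SL_m$. It is a finite-dimensional module over $\SL_m\times\SL_2$, namely the tensor product of an $\SL_m$-module and the standard module $\K^2$. Put
$$
Z=X\times\Mat_{2\times n}\times\K^2,\qquad H=(\SL_m\times\SL_2)\ltimes(U\oplus\K^2),
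$$
and let $(h,k)\in\SL_m\times\SL_2$ and $(\nu,\xi)\in U\oplus\K^2$ act by
\begin{align*}
(h,k)\cdot(x,p,v)&=(hx,\,kp,\,kv),\\
(\nu,\xi)\cdot(x,p,v)&=(x,\,p+\nu(x),\,v+\xi).
\end{align*}

Let us check admissibility. The variety $Z$ is an affine space or the product of an affine space and $\SL_m$, so (Z1) holds. The translations of the last factor exclude fixed points. Since the $f_i$ are linearly independent and $\SL_mx_0$ is dense, the rows $F(hx_0)$ span $\K^n$. Hence the orbit of $z_0=(x_0,0,0)$ is $\SL_mx_0\times\Mat_{2\times n}\times\K^2$. This proves (Z2), and also transitivity in case (a).

For (Z3), take $\iota(k)=(\Sym^2k\oplus1_{m-3},\,k)$. The first component of $\lambda(c)$ is $\diag(c^2,1,c^{-2},1,\dots,1)$. The elementary subgroups in the positions $(1,j)$ and $(j,1)$, $j>1$, have nonzero weights and generate $\SL_m$. The same is true of the two elementary subgroups of $\SL_2$. All weights of $\lambda$ on an $\SL_m$-module are even, so all its weights on $U\oplus\K^2$ are odd. A basis of weight vectors of this space supplies the remaining $e_j$.

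It remains to find the equivariant morphisms $Z\to Z$. By \eqref{rho}, we have $\nu(xg)=\nu(x)\rho(g)$ for $\nu\in U$ and $g\in M$. Hence the maps
\begin{equation}\label{theta}
\theta_g(x,p,v)=(xg,\,p\rho(g),\,v),\qquad g\in M,
\end{equation}
are $H$-equivariant. They form a faithful right action of $M$ on $Z$, and so pullback embeds $M$ in $\End_H(\K[Z])$.

Let $\theta\colon Z\to Z$ be any equivariant morphism. It preserves $X\times\{0\}\times\{0\}$, which is the fixed locus of the factor $\SL_2$. Therefore $\theta(z_0)=(x_0g,0,0)$ for some $g\in E$. An element of $U$ that fixes $z_0$ must fix $\theta(z_0)$; in other words, $\nu(x_0)=0$ implies $\nu(x_0g)=0$. Thus every linear relation among the rows $F(hx_0)$, $h\in\SL_m$, also holds among the rows $F(hx_0g)$. So there is a matrix $\rho'$ with $F(hx_0g)=F(hx_0)\rho'$ for all $h$. By density, \eqref{rho} holds with this matrix, and $g\in M$. Finally, $\theta$ and $\theta_g$ agree on the dense orbit of $z_0$, whence $\theta=\theta_g$.
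\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Take the action given by Proposition \ref{action} and put $A=A(Z)$. Then $\End(A)\cong M$ by Proposition \ref{End}, and the other properties of $A$ are those of Proposition \ref{ring}. Moreover, $y,u,w$ and the coordinate functions of $Z$ span a generating subspace of $A$, on which $M$ acts through a closed embedding by \eqref{theta}. \qed

\subsection*{Proof of Corollary \ref{cor}}
Let $G$ be a linear algebraic group, and let $A$ be the simple algebra just constructed for $M=G$. This gives the first assertion.

For the second we use the following known results. Let $A$ be a simple ring with $1$, of characteristic other than $2$ and $3$, that satisfies no polynomial identity. Let $*$ be an involution of $A$ acting trivially on the centre. Write $\mathcal J$ for the set of symmetric elements, $\mathcal K$ for the set of skew elements, and put $\mathcal L=[\mathcal K,\mathcal K]$.
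\begin{enumerate}
\item[(1)] The Jordan ring $\mathcal J$ and the Lie ring $\mathcal L$ are simple, and each of them generates the ring $A$ (Herstein \cite[Chapters 1 and 2]{H}).
\item[(2)] Every automorphism of $\mathcal J$ or of $\mathcal L$ extends to a ring automorphism of $A$ (see \cite{Ma} for $\mathcal J$, \cite{BBCM} for $\mathcal L$, and the account in \cite[Chapter 6]{BCM}).
\end{enumerate}
Our algebra $A$ is simple and infinite-dimensional over its centre $\K$, so by Kaplansky's theorem it satisfies no polynomial identity. Equip it with the involution of Lemma \ref{star}. Then $G=\Aut(A)$ preserves $\mathcal J$ and $\mathcal L$, and by (1) it acts faithfully on each of them.

By (2), a $\K$-linear automorphism of either algebra extends to a ring automorphism $\phi$ of $A$. For $c\in\K$ and a nonzero element $P$ of that algebra we have $\phi(c)\phi(P)=\phi(cP)=c\phi(P)$. Hence $\phi(c)=c$, and $\phi\in G$. Thus $\Aut(\mathcal J)\cong\Aut(\mathcal L)\cong G$. The Gelfand--Kirillov dimensions of $\mathcal J$ and $\mathcal L$ do not exceed that of $A$. \qed

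\begin{thebibliography}{99}

\bibitem{Am} S.A.~Amitsur, \emph{Commutative linear differential operators}, Pacific J. Math. \textbf{8} (1958), 1--10

\bibitem{BJ} V.V.~Bavula and D.A.~Jordan, \emph{Isomorphism problems and groups of automorphisms for generalized Weyl algebras}, Trans. Amer. Math. Soc. \textbf{353} (2001), 769--794

\bibitem{BBCM} K.I.~Beidar, M.~Bre\v{s}ar, M.A.~Chebotar and W.S.~Martindale III, \emph{On Herstein's Lie map conjectures, I}, Trans. Amer. Math. Soc. \textbf{353} (2001), 4235--4260

\bibitem{BCM} M.~Bre\v{s}ar, M.A.~Chebotar and W.S.~Martindale III, \emph{Functional identities}, Birkh\"auser, Basel, 2007

\bibitem{CPWZ} S.~Ceken, J.H.~Palmieri, Y.-H.~Wang and J.J.~Zhang, \emph{The discriminant controls automorphism groups of noncommutative algebras}, Adv. Math. \textbf{269} (2015), 551--584

\bibitem{E} P.I.~Etingof, \emph{Galois groups and connection matrices of $q$-difference equations}, Electron. Res. Announc. Amer. Math. Soc. \textbf{1} (1995), 1--9

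\bibitem{F} M.~Florence, \emph{Realisation of linear algebraic groups as automorphism groups}, arXiv:2311.04118

\bibitem{FS} E.~Fried and J.~Sichler, \emph{Homomorphisms of integral domains of characteristic zero}, Trans. Amer. Math. Soc. \textbf{225} (1977), 163--182

\bibitem{GP} N.L.~Gordeev and V.L.~Popov, \emph{Automorphism groups of finite dimensional simple algebras}, Ann. of Math. \textbf{158} (2003), 1041--1065

\bibitem{H} I.N.~Herstein, \emph{Topics in ring theory}, University of Chicago Press, Chicago, 1969

\bibitem{KL} A.P.~Kitchin and S.~Launois, \emph{Endomorphisms of quantum generalized Weyl algebras}, Lett. Math. Phys. \textbf{104} (2014), 837--848

\bibitem{K} H.~Kraft, \emph{Automorphism groups of affine varieties and a characterization of affine $n$-space}, Trans. Moscow Math. Soc. \textbf{78} (2017), 171--186

\bibitem{Ma} W.S.~Martindale III, \emph{Jordan homomorphisms onto nondegenerate Jordan algebras}, J. Algebra \textbf{133} (1990), 500--511

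\bibitem{MR} J.C.~McConnell and J.C.~Robson, \emph{Noncommutative Noetherian rings}, Graduate Studies in Mathematics \textbf{30}, Amer. Math. Soc., Providence, 2001

\bibitem{Mi} J.S.~Milne, \emph{Algebraic groups as automorphism groups of algebras}, arXiv:2012.05708

\bibitem{P} A.~Perepechko, \emph{Affine algebraic monoids as endomorphisms' monoids of finite-dimensional algebras}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3227--3233

\bibitem{RS} J.-P.~Ramis and J.~Sauloy, \emph{The $q$-analogue of the wild fundamental group and the inverse problem of the Galois theory of $q$-difference equations}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015), 171--226

\bibitem{R} L.~Renner, \emph{Linear algebraic monoids}, Encyclopaedia of Mathematical Sciences \textbf{134}, Springer, Berlin, 2005

\end{thebibliography}

\end{document}
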